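\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}

\title{Subfields of division algebras in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is admissible over a field $F$ if it is the Galois group of a maximal subfield of a central division algebra over $F$. We show that in dimension three there is no restriction on the subgroups of admissible groups: every finite group is a direct factor of an admissible group over every complex function field of transcendence degree at least three. For $F=k((t))(x)$, with $k$ the function field of a complex curve, we determine exactly which groups with abelian Sylow subgroups are admissible. The condition is that the invariants $n_1\ge n_2\ge\cdots$ of each Sylow subgroup satisfy $n_4n_5\cdots\le n_1$.
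\end{abstract}

\maketitle

\section{Introduction}

Schacher \cite{Sch} called a finite group $G$ \textit{admissible} over a field $F$ if some central division algebra over $F$ has a maximal subfield that is Galois over $F$ with group $G$. To find the admissible groups is to find the groups that occur in the crossed product division algebras with center $F$. Over $\Q$ they have metacyclic Sylow subgroups. The converse is Schacher's conjecture, which Sonn \cite{Sonn} proved for solvable groups.

Harbater, Hartmann and Krashen \cite{HHK} solved the problem, away from the residue characteristic, for function fields of curves over a complete discretely valued field with algebraically closed residue field. There the admissible groups are those whose Sylow subgroups are abelian on at most two generators. They also showed that this condition is necessary over $\C(x,y)$, and Neftin and Paran \cite{NP} obtained the same characterization over $\C((x,y))$. All these fields have cohomological dimension two. In dimension three, Reddy and Suresh \cite{RS} gave necessary conditions. For function fields of $p$-adic curves with enough roots of unity, their conditions say in particular that the Sylow subgroups of an admissible group of order prime to $p$ have at most four generators.

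In each of these results, admissibility bounds the number of generators of the Sylow subgroups. We show that this pattern fails as soon as the residue field in \cite{HHK} is replaced by the function field of a curve, and we find what takes its place for abelian Sylow subgroups. Write $C_n$ for the cyclic group of order $n$. The \textit{invariants} of an abelian $p$-group $C_{n_1}\times C_{n_2}\times\cdots$ are the numbers $n_1\ge n_2\ge\cdots$, almost all equal to $1$. Our main result is the following (Theorem~\ref{main}).

\begin{thm*}
Let $k$ be the function field of a complex curve, let $K=k((t))$, and let $G$ be a finite group with abelian Sylow subgroups. Then $G$ is admissible over $K(x)$ if and only if the invariants of each Sylow subgroup of $G$ satisfy
\[n_4\,n_5\,n_6\cdots\le n_1.\]
This condition is sufficient over the function field of every curve over $K$.
\end{thm*}

For example, $C_{p^3}\times C_p^5$ is admissible over $K(x)$, although its direct factor $C_p^5$ is not. The construction behind the theorem applies to non-abelian groups and to many other fields (Corollary~\ref{factor}).

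\begin{thm*}
Let $N$ be any finite group and let $n$ be a multiple of $|N|$. Then $N\times C_n$ is admissible over every finitely generated extension of $\C$ of transcendence degree at least three, over $\C((x_1,\dots,x_d))$ for $d\ge3$, and over the function field of every curve over $K$.
\end{thm*}

By \cite[Corollary~3.8]{HHK}, the bound on the dimension cannot be lowered. Over $K(x)$ the size of the cyclic factor is also nearly optimal (Corollary~\ref{threshold}). Our results stop short of a full classification. For non-abelian Sylow subgroups the necessary and the sufficient conditions given below do not coincide, and over $\C(x,y,z)$ we prove only the sufficiency of the inequality above. We make no progress on Schacher's conjecture over $\Q$.

The necessity of the inequality rests on the local-global principle for the index in \cite{RS}, which builds on \cite{HHK2}, and on de Jong's theorem \cite{dJ}. The local analysis refines that of \cite{RS}. For sufficiency we use the patching lemma of \cite{HHK} to pass from Sylow subgroups to the whole group, but the algebras to be patched are of a new kind. The factor $|N|$ in their index is the order of an \textit{unramified} Brauer class on a curve over $k$, namely a cyclic cover of the line. The main difficulty is to bound this order from below. We do so by twisting the cover and then degenerating the twist.

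The paper has the following plan. Section~\ref{background} collects the facts about Brauer groups that we need. Section~\ref{necessary} proves the necessary conditions. Section~\ref{covers} produces Brauer classes of large order on cyclic covers of the line. In Section~\ref{patching} these classes are turned into crossed products, which are then patched to prove the main theorem.

\section{Brauer Classes and Their Ramification}\label{background}

We refer to \cite{GS} for the standard facts used below. All fields have characteristic zero and contain the complex roots of unity, which we identify with $\Q/\Z$. We write $\per$ for the order of an element in an abelian group, and $\ind$ for the index of a Brauer class. A finite extension $E/F$ is \textit{adequate} if it is a maximal subfield of a central division algebra over $F$. Equivalently, $E$ splits a class of index $[E:F]$.

For a field or \'etale algebra $\kappa$, put $X(\kappa)=H^1(\kappa,\Q/\Z)$ and $\kappa_\Q=\kappa^\times\otimes\Q$, written additively. By Kummer theory $X(\kappa)$ is the quotient of $\kappa_\Q$ by the image of $\kappa^\times$. Symbol algebras define a biadditive pairing
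\[\kappa_\Q\times\kappa_\Q\to\Br(\kappa),\qquad
\langle a\otimes\tfrac1m,\ b\otimes\tfrac1n\rangle=(a,b)_{mn}.\]
It commutes with restriction and satisfies the projection formula for the corestriction $\cores$ and the norm $\Nm$. If $b\in\kappa^\times$, then $\langle y,b\rangle$ depends only on the class $\chi\in X(\kappa)$ of $y$. It is the class of the cyclic algebra $(\chi,b)$.

Every class over $\kappa((t))$ has a unique expression $\alpha=\beta+(\chi,t)$ with $\beta\in\Br(\kappa)$ and $\chi\in X(\kappa)$. The character $\chi=\ram\alpha$ is the \textit{ramification} of $\alpha$. Under a finite extension it is restricted to the new residue field and multiplied by the ramification index. If $M/\kappa$ is the cyclic extension defined by $\chi$, then
\begin{equation}\label{index}
\ind\alpha=\per(\chi)\cdot\ind(\beta_M);
\end{equation}
see \cite[Theorem~5.15]{JW}.

\begin{dfn}
For a finite $p$-group $P$, let $b(P)$ be the largest order of an abelian subgroup of $P$ that is generated by two elements.
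\end{dfn}

The next lemma is a variant of the argument for Proposition~2.3 and Theorem~3.3 of \cite{HHK}.

\begin{lem}\label{period}
Let $\kappa$ be a field over which every non-zero Brauer class ramifies at some discrete valuation. Let $L/\kappa$ be a finite Galois extension, and let $P$ be a Sylow $p$-subgroup of its Galois group. If $\beta\in\Br(\kappa)$ is $p$-primary and split by $L$, then $\per\beta\le b(P)$.
\end{lem}

\begin{proof}
We may assume that $\beta\ne0$. The multiple of $\beta$ of order $p$ ramifies at some valuation $v$, and then $\xi=\ram_v\beta$ has the same order as $\beta$. Let $I\subseteq D$ be inertia and decomposition groups over $v$. Because of the roots of unity, $I$ is cyclic and central in $D$. Since $L$ splits $\beta$, the character $|I|\xi$ factors through $D/I$. Choose a $p$-element $d\in D$ at which this character takes a value of order $\per(|I|\xi)$. Then $d$ and the $p$-part $I_p$ of $I$ generate an abelian $p$-group of order at least $|I_p|\per(|I|\xi)\ge\per\xi$.
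\end{proof}

From now on, $B$ is a smooth connected projective complex curve, $k=\C(B)$, and $K=k((t))$. By Tsen's theorem $k$ is a $C_1$ field. So its algebraic extensions have trivial Brauer group, and the norm from any non-zero \'etale $k$-algebra is surjective.

\begin{lem}\label{residue}
Let $\kappa$ be the residue field of a discrete valuation $v$ on $K(x)$. Then $K(x)$ and $\kappa$ satisfy the hypothesis of Lemma~\ref{period}, and period equals index over every finite extension of $\kappa$.
\end{lem}

\begin{proof}
A class over a rational function field that is unramified on the projective line is constant. A non-zero class over $K$ is ramified, because $\Br(k)=0$, and it stays ramified at the Gauss valuation of $K(x)$. This proves the assertion about $K(x)$.

The group $1+tk[[t]]$ is divisible, so $v$ vanishes on it. Hence $v(ty^m)\ge0$ for all $y\in k[[t]]$ and $m\ge1$, and so $v$ is non-negative on $k[[t]]$. Thus $v$ is trivial on $K$ or induces the $t$-adic valuation. In the first case $\kappa\cong k'((t'))$ with $k'/k$ finite. In the second case the ruled residue theorem \cite{Ohm} says that $\kappa$ is algebraic over $k$, or is a rational function field in one variable over a finite extension $k'$ of $k$. In all three cases unramified classes vanish. Period equals index over finite extensions of $k'((t'))$ by \eqref{index}, and over function fields of complex surfaces by \cite{dJ}.
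\end{proof}

\section{Necessary Conditions for Admissibility}\label{necessary}

This section proves the forward direction of the main theorem, together with a weaker condition that holds for all groups. We use the following case of \cite[Theorem~2.6]{RS}: \textit{if $\alpha$ is a Brauer class of prime power index over the function field $F$ of a curve over $K$, then $\ind\alpha=\ind\alpha_{F_v}$ for some discrete valuation $v$ on $F$.}

\begin{prop}\label{forward}
Let $G$ be admissible over $F=K(x)$, and let $P$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item[(a)] We have $|P|\le b(P)^2$.
\item[(b)] If $P$ is abelian with invariants $n_1\ge n_2\ge\cdots$, then $n_4n_5\cdots\le n_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E/F$ be an adequate $G$-Galois extension. It splits a $p$-primary class $\alpha$ of index $|P|$. Choose $v$ with $\ind\alpha_{F_v}=|P|$, and let $E_v$ be a completion of $E$ over $v$. Since $E_v$ splits $\alpha$, we may assume after conjugation that $P\subseteq\Gal(E_v/F_v)$. Write $F_v=\kappa((\pi))$ and $\alpha_{F_v}=\beta+(\chi,\pi)$, and let $M/\kappa$ be defined by $\chi$. By \eqref{index} and Lemma~\ref{residue},
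\begin{equation}\label{order}
|P|=\per(\chi)\per(\beta_M).
\end{equation}
Both factors divide $\per\alpha$, which is at most $b(P)$ by Lemma~\ref{period}. This gives (a).

For (b) we bound the two factors more carefully. Write $E_v^P=\kappa_1((\pi_1))$ with $\pi=u\pi_1^{e'}$ and $u\in\kappa_1^\times$. The integers $e'$ and $d=[\kappa_1:\kappa]$ are prime to $p$. Let $I\subseteq P$ be the inertia group, a cyclic group of some order $e$. The residue field $L$ of $E_v$ is Galois over $\kappa$, and $Q=P/I=\Gal(L/\kappa_1)$ is a Sylow $p$-subgroup of $\Gal(L/\kappa)$. Let $m_1\ge m_2\ge\cdots$ be the invariants of $Q$.

Since $P$ is abelian, it has a character $\theta$ that is faithful on $I$. After multiplying $\theta$ by an integer prime to $p$, we may represent it in $(E_v^P)_\Q$ by $y+\frac1e\pi_1$, with $y\in(\kappa_1)_\Q$. Then $ey$ represents the character $e\theta$ of $Q$. As $\theta$ vanishes over $E_v$, the element $y+\frac1e\pi_1$ is the image in $(E_v)_\Q$ of some $\pi_2\in E_v^\times$, and $\pi_2$ is a uniformizer. Put $z=u-e'ey\in(\kappa_1)_\Q$. Then
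\[\pi=z+ee'\pi_2\ \text{ in }(E_v)_\Q,\]
and $m_1z$ lies in the image of $\kappa_1^\times$. Let $\tilde\chi\in\kappa_\Q$ represent $\chi$. Over $E_v=L((\pi_2))$ we obtain
\[0=\alpha_{E_v}=\bigl(\beta+\langle\tilde\chi,z\rangle\bigr)_L+(ee'\chi,\pi_2).\]
Both summands vanish. The vanishing of the second shows that $e\chi_{\kappa_1}$ is a character of $Q$. Since $d$ is prime to $p$, it follows that
\begin{equation}\label{first}
\per\chi\le em_1.
\end{equation}

The vanishing of the first shows that $L$ splits the class $\beta+\langle\tilde\chi,z\rangle$ over $\kappa_1$. Because $L/\kappa$ is Galois, $L$ also splits its corestriction
\[\beta'=d\beta+\langle\tilde\chi,\Nm z\rangle\in\Br(\kappa).\]
By Lemmas~\ref{period} and~\ref{residue}, the $p$-primary part of $\beta'$ is killed by $b(Q)=m_1m_2$. Now $\tilde\chi$ and $m_1\Nm z$ both come from $M^\times$, so $m_1$ kills $\langle\tilde\chi,\Nm z\rangle_M$. Therefore
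\begin{equation}\label{second}
\per\beta_M\le m_1m_2.
\end{equation}

Combining \eqref{order}, \eqref{first} and \eqref{second} gives $|Q|\le m_1^2m_2$, that is, $m_3m_4\cdots\le m_1$. For every $j$ the group $p^jQ$ is a quotient of $p^jP$ by a cyclic subgroup, so $n_i\ge m_i\ge n_{i+1}$ for all $i$. Hence $n_4n_5\cdots\le n_1$.
\end{proof}

\section{Brauer Classes on Cyclic Covers of the Line}\label{covers}

Fix a non-constant function $s\in k$. Let $\C_0\subset\C$ be a countable algebraically closed field over which $B$ and $s$ are defined, and put $k_0=\C_0(B)$.

To decide whether a Brauer class over $k(x)$ is split by a given cyclic extension, one normally needs to know the $k$-points of a Jacobian. We show that after a suitable twist of the extension, splitting forces a simple condition on the ramification of the class. The proof starts with a lemma on torsors. The idea of controlling their sections by breaking the base curve at a very general point comes from Graber, Harris, Mazur and Starr \cite{GHMS}.

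We say that an abelian variety $J$ over $k_0$ \textit{has no constant part} if it receives no non-zero homomorphism from an abelian variety defined over $\C_0$.

\begin{lem}\label{torsor}
Let $J$ be an abelian variety over $k_0$ with no constant part, let $V$ be a $J$-torsor, and let $\sigma$ be an automorphism of the $k_0$-variety $V$. Let $s_1,s_2\in\C$ be algebraically independent over $\C_0$, and let
\[k'=k(z),\qquad z^n=\frac{s-s_1}{s-s_2}.\]
Suppose that $\rho(P)=\sigma(P)$ for some $P\in V(k')$ and some generator $\rho$ of $\Gal(k'/k)$. Then $\sigma$ fixes a point of $V(k_0)$.
\end{lem}

\begin{proof}
Put $\varepsilon=s_2-s_1$. Choose an algebraically closed subfield $\C_1\subset\C$ containing $\C_0(s_1)$ such that $\{\varepsilon\}$ is a transcendence basis of $\C/\C_1$.

We first note that $V(\C_1(B))=V(k_0)$. Indeed, a point of the left side comes from a rational map $T_{k_0}\dashrightarrow V$, where $T$ is a smooth projective $\C_0$-variety. Such a map is a morphism. It induces the zero homomorphism from the Albanese variety of $T_{k_0}$ to $J$, and so it is constant.

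Choose a dense open set $U\subset B$, defined over $\C_0$, on which $s$ is \'etale and over which $(V,\sigma)$ extends to a smooth projective family $\mathcal V$ whose geometric fibers are abelian varieties. The point $P$ is defined over $K_1(B)(z)$ for some finite extension $K_1$ of $\C_1(\varepsilon)$. Let $R\subset K_1$ be a discrete valuation ring lying over $\C_1[\varepsilon]_{(\varepsilon)}$. Let $\mathcal Y\subset U_R\times\P^1$ be the closure of the locus
\[(s-s_1)(z^n-1)=\varepsilon z^n.\]
Its function field is $K_1(B)(z)$. Its closed fiber consists of a copy $U_\zeta$ of $U_{\C_1}$ for each $n$-th root of unity $z=\zeta$, together with a projective line over each point where $s=s_1$. Each of these lines meets every $U_\zeta$. The only possible singularities of $\mathcal Y$ are at the crossing points. They are of type $A$, and so are resolved by chains of projective lines. After resolving them and blowing up further points of the closed fiber, $P$ becomes a morphism $\mathcal Y'\to\mathcal V$ over $U$.

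Restricting this morphism to $U_\zeta$ gives a point $P_\zeta\in V(\C_1(B))=V(k_0)$. If $\rho(z)=\zeta z$, the hypothesis gives $P_\zeta=\sigma(P_1)$. Let $q\in U(\C_1)$ be a point with $s(q)=s_1$. The part of the closed fiber of $\mathcal Y'$ lying over $q$ is a connected union of rational curves, so it maps to a single point of the abelian variety $\mathcal V_q$. Hence $P_1$ and $\sigma(P_1)$ agree at $q$. But $s_1$ is transcendental over $\C_0$, so $q$ lies over the generic point of the $\C_0$-curve $U$. Thus $P_1=\sigma(P_1)$.
\end{proof}

\begin{prop}\label{twist}
Let $f\in k_0[x]$ be monic and separable, of positive degree divisible by $n$, and put $Z=k_0[x]/(f)$. There is a $\lambda\in k^\times$ with the following property. Let $\gamma\in\Br(k_0(x))$ be killed by $n$ and be unramified on $\P^1_{k_0}$ away from the zeros of $f$. If $\gamma$ is split by $k(x)(\sqrt[n]{\lambda f})$, then its ramification $\ram\gamma\in X(Z)$ lies in the image of $X(k_0)$.
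\end{prop}

\begin{proof}
Choose $s_0\in\C_0$ such that $s-s_0$ is a uniformizer at a place of $k_0$ where the curve $y^n=f(x)$ has good reduction. Let $Y$ be the smooth projective curve
\[y^n=(s-s_0)f(x),\]
let $J$ be its Jacobian, and let $\sigma$ generate the group of the cover $Y\to\P^1$. Inertia at the chosen place acts on the Tate modules of $J$ through a surjection onto $\langle\sigma\rangle$. There are no invariants, since $Y/\langle\sigma\rangle$ has genus zero. So $J$ has no constant part. With $s_1,s_2$ as in Lemma~\ref{torsor}, put
\[\lambda=(s-s_0)\,\frac{s-s_1}{s-s_2}.\]

Let $\Gamma=\Gal(\bar k_0/k_0)$ and $\bar Y=Y_{\bar k_0}$. Let $\mathcal D$ be the group of $\sigma$-invariant divisors on $\bar Y$. It is the permutation $\Gamma$-module on the reduced fibers of $\bar Y\to\P^1$. The cover is totally ramified over the set $\Omega$ of roots of $f$, and is unramified elsewhere. By Tsen's theorem, $\gamma$ is represented by a $2$-cocycle $c$ of $\Gamma$ with values in $\bar k_0(x)^\times$. By Shapiro's lemma, $H^2(\Gamma,\mathcal D)$ is the sum of the groups $X(k_0(q))$ over the closed points $q$ of $\P^1$. The component of $\dv(c)$ at $q$ is $\ram_q\gamma$ multiplied by the ramification index of $Y$ over $q$, and so it is zero. Thus
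\[\dv(c)=\partial D\]
for a continuous $1$-cochain $\tau\mapsto D_\tau\in\mathcal D$.

Let $\omega:\mathcal D\to(\Z/n)^\Omega$ record the coefficients at the ramification points. It kills the divisors of functions of $x$, so $\omega(D)$ is a cocycle. The order of $c$ at a point of $\Omega$ is the coboundary of $\frac1n$ times the corresponding coefficient of $D$. By the definition of ramification, the class of $\omega(D)$ in $H^1(\Gamma,(\Z/n)^\Omega)\subset X(Z)$ is therefore $\pm\ram\gamma$.

The divisor classes $[D_\tau]$ form a cocycle with values in $\Pic(\bar Y)^\sigma$. Their degrees define a continuous homomorphism $\Gamma\to\Z$, so they are zero. For each integer $d$, the action
\[\tau*P=\tau P+[D_\tau]\]
on $\Pic^d(\bar Y)$ defines a $J$-torsor $V^d$ over $k_0$, and $\sigma$ acts on $V^d$.

Now suppose that $k(x)(\sqrt[n]{\lambda f})$ splits $\gamma$. This is the function field of the twist of $Y_k$ by the extension $k'/k$ of Lemma~\ref{torsor}. For that twist, an element $\tau\in\Gal(\bar k/k)$ acts on $Y_{\bar k}$ as $\sigma^{j(\tau)}\tau$, where $j$ is an isomorphism $\Gal(k'/k)\to\Z/n$. The twist does not change the action on invariant divisors or on functions of $x$. By Hilbert's Theorem~90 and our assumption, $c=\partial h$ for the twisted action, with $h_\tau\in\bar k(Y)^\times$. Then $D_\tau-\dv(h_\tau)$ is a $1$-cocycle in the permutation module of all divisors, so it is a coboundary. We obtain a divisor class $P$, of some degree $d$, such that
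\[\sigma^{j(\tau)}(\tau*P)=P\qquad\text{for all }\tau\in\Gal(\bar k/k).\]
This means that $P\in V^d(k')$ satisfies the hypothesis of Lemma~\ref{torsor}. Hence $\sigma$ fixes a point $P_0\in V^d(k_0)$.

The group $H^1(\langle\sigma\rangle,\bar k_0(Y)^\times/\bar k_0^\times)$ vanishes, by Hilbert's Theorem~90 and the divisibility of $\bar k_0^\times$. So $P_0$ is represented by a divisor $A\in\mathcal D$, and
\[D_\tau=A-\tau A+\dv(h'_\tau)\]
for functions $h'_\tau$ with $\sigma$-invariant divisors. Such a function is an eigenvector of $\sigma$, so it is a power of $y$ times a function of $x$. Consequently $\omega(\dv h'_\tau)$ lies in the diagonal $\Z/n\subset(\Z/n)^\Omega$. Thus the class of $\omega(D)$ comes from $H^1(\Gamma,\Z/n)\subset X(k_0)$.
\end{proof}

To apply the proposition we need ramification data that become constant over a given Galois extension, but are far from constant over the ground field. They come from a wreath product.

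Let $N$ be a finite group, let $a,e$ be positive integers, and put $n=ae$. Assume that
\begin{equation}\label{condition}
|N|\ \text{ divides }\ a\cdot\gcd(e,\exp N).
\end{equation}
Let $A=\frac1a\Z/\Z$, and let $W=A^N\rtimes N$, where $N$ acts by translation on the functions $N\to A$. Let $\Delta\subset A^N$ be the central subgroup of constant functions. We identify it with $A$.

\begin{lem}\label{wreath}
Let $\tilde\kappa/\kappa$ be a $W$-Galois field extension, and let $L$ be the $N$-Galois extension fixed by $A^N$. There are an \'etale $\kappa$-algebra $Z$ of degree divisible by $n$, a character $\xi\in X(Z)$ and a character $g\in X(L)$ such that:
\begin{enumerate}
\item[(a)] $n\xi=0$, $\cores_{Z/\kappa}\xi=0$, and $ag=0$;
\item[(b)] $\xi$ and $g$ have the same image in $X(Z\otimes_\kappa L)$;
\item[(c)] if $\kappa'/\kappa$ is linearly disjoint from $\tilde\kappa$, and the image of $r\xi$ in $X(Z\otimes_\kappa\kappa')$ comes from $X(\kappa')$, then $|N|$ divides $r$.
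\end{enumerate}
\end{lem}

\begin{proof}
Let $g:A^N\to A$ be evaluation at $1\in N$. Let $U_0=\Delta\times N$, and let $\xi_0:U_0\to A$ be the first projection. For each $\nu\in N$ whose order $o(\nu)$ divides $e$, choose a set of representatives for the orbits of $\langle\nu\rangle$ on $N$. Let $\varphi_\nu\in A^N$ be equal to $1/a$ on this set and to $0$ elsewhere, and put $w_\nu=(\varphi_\nu,\nu)\in W$. Then $w_\nu^{o(\nu)}$ is the constant function $1/a$. So $U_\nu=\langle w_\nu\rangle$ has order $a\,o(\nu)$, and it has a character $\xi_\nu$ with $\xi_\nu(w_\nu)=1/(a\,o(\nu))$. Each of the groups $U_0,U_\nu$ meets $A^N$ in $\Delta$, and each of the characters $\xi_0,\xi_\nu$ is the identity on $\Delta$.

Let $Z$ be the product of $n$ copies of each of the fixed fields of these groups, and let $\xi$ be given by the corresponding characters. Then (a) is clear. Since $\Delta$ is central, every factor of $Z\otimes L$ is the fixed field of $\Delta$, and on it both $\xi$ and $g$ restrict to the identity character of $\Delta$. This gives (b).

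For (c) we may assume that $\kappa'=\kappa$. Suppose that $r\xi$ is the restriction of $\theta\in X(\kappa)$. Then $\theta$ vanishes over $\tilde\kappa$, so it is a character of $W$. It therefore has the form
\[\theta(\varphi,\nu)=j\sum_{\mu\in N}\varphi(\mu)+\psi(\nu),\]
where $j$ is an integer and $\psi$ is a character of $N$. Restricting to $U_0$ shows that $\psi=0$. Evaluating at $w_\nu$ then gives
\[r\equiv j|N|\pmod{a\,o(\nu)}.\]
The least common multiple of the orders $o(\nu)$ is $\gcd(e,\exp N)$. By \eqref{condition}, $|N|$ divides $r$.
\end{proof}

\section{Constructing and Patching Crossed Products}\label{patching}

We can now build the crossed products. They will be split at prescribed valuations, so that they can be patched afterwards.

\begin{thm}\label{build}
Let $N,a,e$ satisfy \eqref{condition}. Let $F\supset\C$ be a field with a discrete valuation $v$ whose residue field is $\C$-isomorphic to $k(x_1,\dots,x_m)$, where $m\ge1$ and $k$ is the function field of a complex curve. Let $S$ be a finite set of discrete valuations on $F$, inequivalent to each other and to $v$. Then there is an adequate Galois extension $E/F$ with group $N\times C_a\times C_e$ that splits completely at every valuation in $S$.
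\end{thm}

\begin{proof}
Put $n=ae$, $x=x_1$ and $\kappa=k(x_1,\dots,x_m)$. All the valuations are trivial on $\C$, since $\C^\times$ is divisible. Choose a non-constant $s\in k=\C(B)$. By Riemann's existence theorem there is a $W$-Galois extension of $\C(s)$ whose branch locus is disjoint from that of $s:B\to\P^1$. It is linearly disjoint from $k$, because $\P^1$ is simply connected. Choose $\C_0$ as in Section~\ref{covers}, large enough for this extension to be defined over it. Let $L,Z,\xi,g$ be the objects over $\C_0(s)$ given by Lemma~\ref{wreath}. We indicate base change by a subscript.

We first construct a class over the residue field. Choose a generator $c$ of the \'etale $k_0$-algebra $Z_{k_0}$, and put
\[f=\Nm(x-c)\in k_0[x],\qquad \beta=\cores(\xi,x-c)\in\Br(k_0(x)).\]
The class $\beta$ is killed by $n$. Its ramification along $f=0$ is $\xi$, its ramification at infinity is $-\cores\xi=0$, and it is unramified elsewhere. Let $\lambda\in k^\times$ be given by Proposition~\ref{twist}, and let $M=\kappa(\sqrt[n]{\lambda f})$. This is an extension of degree $n$, and it is purely transcendental over $k(x)(\sqrt[n]{\lambda f})$. If $r\beta_M=0$, then Proposition~\ref{twist} shows that $r\xi$ comes from $X(k_0)$. So by Lemma~\ref{wreath}(c),
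\begin{equation}\label{large}
|N|\ \text{ divides }\ \per\beta_M.
\end{equation}
Since $k$ is $C_1$, we have $\lambda=\Nm(\mu)$ for some $\mu\in Z_k^\times$, and $\cores(\xi,\mu)\in\Br(k)$ is zero. Hence $\bar w=\mu(x-c)$ satisfies
\[\Nm(\bar w)=\lambda f,\qquad\cores(\xi,\bar w)=\beta_\kappa.\]

Next we lift these data to $F$ by weak approximation. Choose $\tilde s\in F$ that reduces to $s$ at $v$, and that reduces at each valuation in $S$ to a complex number which is not a branch point of the $W$-extension. Regard $F$ as an extension of $\C(s)$ through $s\mapsto\tilde s$. Then $L_F$ splits completely at $S$. Choose $w\in Z_F^\times$ that reduces to $\bar w$ at $v$ and to $1$ at $S$. Finally choose a uniformizer $\pi\in F$ for $v$ that reduces to $1$ at $S$. Put $h=\Nm(w)$, and define
\[\alpha=\cores_{Z_F/F}(\xi,w)+(h,\pi)_n,\qquad
E=L_F[y,z]/(y^a-h,\ z^e-\pi).\]
Then $E$ is a Galois $F$-algebra with group $N\times C_a\times C_e$. It splits completely at $S$ by Hensel's lemma.

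The algebra $E$ splits $\alpha$. Indeed, by Lemma~\ref{wreath}(b) and the projection formula, the first summand of $\alpha$ becomes $(g,h)$ over $L_F$. Therefore
\[\alpha_E=(g,y^a)+(y^a,z^e)_n=(ag,y)+n\,(y,z)_n=0.\]

On the other hand, write $F_v=\kappa((\pi))$, using a coefficient field that contains $\C(\tilde s)$. Units congruent to $1$ are $n$-th powers, so
\[\alpha_{F_v}=\beta_\kappa+(\lambda f,\pi)_n.\]
By \eqref{index} and \eqref{large}, the index of $\alpha$ is divisible by $n|N|=\dim_FE$. Each field factor of $E$ splits $\alpha$, and so has degree divisible by $\ind\alpha$. It follows that $E$ is a field and that $\ind\alpha=[E:F]$. Thus $E/F$ is adequate.
\end{proof}

\begin{cor}\label{factor}
Let $F$ be a finitely generated extension of $\C$ of transcendence degree $d\ge3$, or the field $\C((x_1,\dots,x_d))$ with $d\ge3$, or the function field of a curve over $K$. Then the following groups are admissible over $F$:
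\begin{enumerate}
\item[(a)] $N\times C_n$, for every finite group $N$ and every multiple $n$ of $|N|$;
\item[(b)] every abelian $p$-group whose invariants satisfy $n_4n_5\cdots\le n_1$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first two cases $F$ is the fraction field of a regular local ring of dimension $d$ with residue field $\C$. The order of vanishing at the maximal ideal is a discrete valuation whose residue field is rational over $\C$ in $d-1\ge2$ variables. In the third case the same construction, at a closed point of a regular projective model over $k[[t]]$, gives a residue field $k'(x)$ with $k'/k$ finite. So Theorem~\ref{build} applies. For (a) take $a=n$ and $e=1$. For (b) take
\begin{equation}\label{choice}
a=n_1,\qquad e=n_2,\qquad N=C_{n_3}\times C_{n_4}\times\cdots.
\end{equation}
Then $\gcd(e,\exp N)=n_3$, and \eqref{condition} says exactly that $n_4n_5\cdots\le n_1$.
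\end{proof}

We now recall the patching lemma. Let $F$ be the function field of a curve over $K$. Let $\widehat X$ be a regular projective model over $k[[t]]$ whose closed fiber has regular reduced components. For a closed point $Q$, let $F_Q$ be the fraction field of the complete local ring at $Q$. Each branch of the closed fiber at $Q$ defines a discrete valuation on $F_Q$. Lemma~4.2 of \cite{HHK}, applied as in the proof of Proposition~4.4 there, gives the following statement.

\smallskip
\textit{Let $H_1,\dots,H_r$ be subgroups of a finite group $G$ whose indices have greatest common divisor $1$. Let $Q_1,\dots,Q_r$ be distinct closed points at which the reduced closed fiber is regular. Suppose that each $F_{Q_i}$ has an adequate $H_i$-Galois extension that splits completely at the branch through $Q_i$. Then $G$ is admissible over $F$.}

\begin{prop}\label{converse}
Let $G$ be a finite group each of whose Sylow subgroups has the form $N\times C_a\times C_e$, with $N,a,e$ satisfying \eqref{condition}. Then $G$ is admissible over the function field of every curve over $K$.
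\end{prop}

\begin{proof}
Let $H_1,\dots,H_r$ be Sylow subgroups for the primes dividing $|G|$, and choose points $Q_i$ as above. The order of vanishing at $Q_i$ is a discrete valuation on $F_{Q_i}$ with residue field $k_i(x)$, where $k_i/k$ is finite. It is not equivalent to the valuation of the branch through $Q_i$. Theorem~\ref{build}, with $S$ consisting of the latter valuation, supplies the required $H_i$-Galois extension of $F_{Q_i}$.
\end{proof}

The necessary and the sufficient conditions now meet.

\begin{thm}\label{main}
Let $k$ be the function field of a complex curve, let $K=k((t))$, and let $G$ be a finite group with abelian Sylow subgroups. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is admissible over $K(x)$.
\item[(ii)] $G$ is admissible over the function field of every curve over $K$.
\item[(iii)] The invariants $n_1\ge n_2\ge\cdots$ of each Sylow subgroup of $G$ satisfy $n_4n_5\cdots\le n_1$.
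\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{forward}(b). If (iii) holds, decompose each Sylow subgroup as in \eqref{choice}. Then Proposition~\ref{converse} gives (ii).
\end{proof}

For non-abelian groups of prime exponent, the two conditions still locate the smallest possible cyclic factor up to a factor of $p^2$.

\begin{cor}\label{threshold}
Let $N$ be a group of exponent $p$ and order $p^r$, and let $j\ge1$. Then $N\times C_{p^j}$ is admissible over $K(x)$ if $j\ge r$, and is not admissible over $K(x)$ if $j<r-2$.
\end{cor}

\begin{proof}
The first assertion is Corollary~\ref{factor}(a). An abelian subgroup of $N\times C_{p^j}$ on two generators has at most $p^{j-1}$ elements that are $p$-th powers, so its order is at most $p^{j+1}$. If the group is admissible, Proposition~\ref{forward}(a) therefore gives $r+j\le2j+2$.
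\end{proof}

\begin{thebibliography}{GHMS05}

\bibitem[dJ04]{dJ}
A.~J. de~Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. \textbf{123} (2004), 71--94.

\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[GHMS05]{GHMS}
T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 671--692.

\bibitem[HHK09]{HHK2}
D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

\bibitem[HHK11]{HHK}
D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Patching subfields of division algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3335--3349; arXiv:0904.1594.

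\bibitem[JW90]{JW}
B.~Jacob and A.~Wadsworth, \emph{Division algebras over Henselian fields}, J. Algebra \textbf{128} (1990), 126--179.

\bibitem[NP10]{NP}
D.~Neftin and E.~Paran, \emph{Patching and admissibility over two-dimensional complete local domains}, Algebra Number Theory \textbf{4} (2010), 743--762.

\bibitem[Ohm83]{Ohm}
J.~Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. \textbf{89} (1983), 16--18.

\bibitem[RS13]{RS}
B.~S. Reddy and V.~Suresh, \emph{Admissibility of groups over function fields of $p$-adic curves}, Adv. Math. \textbf{237} (2013), 316--330; arXiv:1201.1938.

\bibitem[Sch68]{Sch}
M.~Schacher, \emph{Subfields of division rings, I}, J. Algebra \textbf{9} (1968), 451--477.

\bibitem[Son83]{Sonn}
J.~Sonn, \emph{$\Q$-admissibility of solvable groups}, J. Algebra \textbf{84} (1983), 411--419.

\end{thebibliography}

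\end{document}
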